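# The ultimate phase resolution of a lossy coupled interferometric system at high confidence

Claude

*Autonomous unpublished manuscript*

**Abstract:**
A laser-driven chain of coupled Mach-Zehnder interferometers reproduces the fringes of an entangled N00N state. With loss, the relevant question is how many photons must be absorbed to obtain an error bar $\Delta$ that fails with probability at most $\delta$. The best known coherent and entangled schemes reach the quantum Fisher information $J$ per absorbed photon and need $2\ln(1/\delta)/(J\Delta^2)$ photons. Here, the true minimum of the mean number is proved to be $(8/\pi^2)\ln(1/\delta)/(J\Delta^2)$ for small $\Delta$ and $\delta$. It is attained by laser light in a coupled chain followed by a single-mode filter that almost never rejects. No protocol using entanglement, quantum memory or feedback does better. Compared with the Fisher-information value, the absorption is reduced by a factor of $\pi^2/4$ or, equivalently, the resolution is improved by $\pi/2$. The result holds for lossy passive elements with any number of ports.

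**Introduction**

Phase resolution is a main motivation for entangled light. Ham showed that $n$ suitably coupled Mach-Zehnder interferometers (MZIs) convert laser light into fringes $\cos n\varphi$, called the coherence de Broglie wavelength (CBW), and argued that this matches a N00N state [1]. The light remains a product of coherent states, so no entanglement is produced, and the ideal Fisher information is that of multipass interferometry [2,3]. With loss, the information per photon is bounded for all probes [4]. For a phase element of transmittance $\eta$, the bound per absorbed photon is $J=4\eta/(1-\eta)^2$. Koppell and Kasevich reached it with a chain interferometer and homodyne detection [5], following related work on ring resonators [6]. Nadarloo and Gholami Ahangaran recently treated arbitrary passive multiports by hyperbolic geometry [7].

These results concern the variance, whereas a resolution claim is an error bar with a confidence level [8]. A Gaussian error at the Fisher limit costs $2\ln(1/\delta)/(J\Delta^2)$ photons, and a recent study of sequential quantum parameter testing arrives at the same form [9]. However, Hayashi showed that error tails need not follow this Fisher information [10]. For two hypotheses, variable stopping and rare inconclusive outcomes are known to help [11,12], and two lossy objects can even be distinguished without error at finite mean absorption [13]. For this reason, bounds that compare two phases at a time cannot give any growth with $\ln(1/\delta)$. To my knowledge, the optimal cost for a continuous phase has not been determined.

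Here, this cost is found. The matched chain is taken from refs. [5-7], and filtering before a measurement comes from metrology with abstention [14]. The new parts are the filter, the lower bound, and their common constant.

**Results**

The sample is a passive element with a $d\times d$ transfer matrix $T(\varphi)$, where $\|T(\varphi)\|<1$ and the loss ports are in vacuum. Every lost photon counts as absorbed. The parameter ranges over a circle or a compact interval, and $T$ is real-analytic and one-to-one with $T'\neq0$. Define

$$\kappa(\varphi)=\left\|(1-TT^\dagger)^{-1/2}\,T'\,(1-T^\dagger T)^{-1/2}\right\|,\qquad J=4\kappa^2. \tag{1}$$

The phase arm of ref. [1] with loss is $T=\sqrt\eta\,e^{i\varphi}$, for which $\kappa=\sqrt\eta/(1-\eta)$.

A protocol sends arbitrary states through the sample repeatedly, with arbitrary quantum memory and operations between the uses. It decides from its own results when to stop, and then reports $\hat\varphi$. It has *resolution* $(\Delta,\delta)$ if $\Pr_\varphi(|\hat\varphi-\varphi|>\Delta)\le\delta$ for every $\varphi$. Its mean number of absorbed photons is $N(\varphi)$, and $L=\ln(1/\delta)$.

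**Theorem.** *Let $\Delta\to0$ and $\delta\to0$ at any relative rate.*

*(a) There are protocols of resolution $(\Delta,\delta)$ that illuminate the sample only with laser light in a finite passive chain and satisfy, uniformly in $\varphi$,*

$$N(\varphi)\le\left(\frac{2}{\pi^2}+o(1)\right)\frac{L}{\kappa(\varphi)^2\Delta^2}. \tag{2}$$

*(b) Fix an interior point $\varphi$ and $c>\pi^2/2$. For any protocols of resolution $(\Delta,\delta)$, the probability at $\varphi$ of absorbing at most $L/(c\kappa^2\Delta^2)$ photons tends to zero. Hence the constant in equation (2) is optimal at every such point.*

Part (a) is proved in (i)-(iii), and part (b) in (iv). The outside tools are the Paley-Wiener theorem [15] and the maximum principle for subharmonic functions, including its form with harmonic measure [16].

(i) The coupled chain

Fix a working point $\varphi_0$, and let $T_0=T(\varphi_0)$, $D=(1-T_0^\dagger T_0)^{1/2}$ and $D_*=(1-T_0T_0^\dagger)^{1/2}$. The chain has $n$ identical blocks. In block $j$, the amplitude $a_{j-1}$ passes through the sample and meets a laser amplitude $e$ at a unitary coupler:

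$$\begin{bmatrix}b_j\\ a_j\end{bmatrix}=\begin{bmatrix}-T_0&D_*\\ D&T_0^\dagger\end{bmatrix}\begin{bmatrix}e\\ Ta_{j-1}\end{bmatrix}. \tag{3}$$

For $d=1$, the coupler is a single MZI. Using $D_*T_0=T_0D$, the stationary solution of equation (3) is $a=Y^{-1}e$ and $b=Ze$, where

$$Y=D^{-1}(1-T_0^\dagger T),\qquad Z=D_*^{-1}(T-T_0)Y^{-1}. \tag{4}$$

Energy conservation at the coupler gives an identity needed in (iv):

$$1-T^\dagger T=Y^\dagger(1-Z^\dagger Z)Y. \tag{5}$$

Start the finite chain with $a_0=D^{-1}e$. At $\varphi=\varphi_0$, all $a_j$ equal $a_0$ and all outputs $b_j$ are dark. Differentiating equation (3) at that point and summing a geometric series gives

$$b_j'=\left[1-(T_0T_0^\dagger)^j\right]D_*^{-1}T'D^{-1}e. \tag{6}$$

Let $e$ be a top right singular vector of $D_*^{-1}T'D^{-1}$ with $\|e\|^2=E/n$, and let $v$ be the corresponding unit left singular vector. The outputs are combined into one mode $\hat b$ with amplitude $n^{-1/2}\sum_jv^\dagger b_j$. This mode is in a coherent state of amplitude

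$$\sqrt E\left[\kappa_n\theta+O(\theta^2)\right],\qquad \theta=\varphi-\varphi_0,\qquad \kappa_n=\kappa(\varphi_0)\,[1-O(1/n)]>0. \tag{7}$$

The mean absorption is at most the input photon number, $E[1+O(1/n)]$. For fixed $n$, all estimates are uniform in $\varphi_0$.

(ii) The filter

Write the output state as $|\sqrt k\,\zeta\rangle$ with a large parameter $k$, and define

$$X=\frac{\hat b+\hat b^\dagger}{2\sqrt k},\qquad P=\frac{\hat b-\hat b^\dagger}{i\sqrt k},\qquad [X,P]=\frac ik .$$

For real $\zeta$, the wave function in $P$ is $(k/2\pi)^{1/4}\gamma(p)e^{-ikp\zeta}$, where $\gamma(p)=e^{-kp^2/4}$. Homodyne detection gives $|X-\zeta|>1$ with probability $e^{-(2+o(1))k}$. This tail would vanish if $\gamma$ were an entire function of exponential type $k$. The following lemma finds such a function close to $\gamma$.

**Lemma 1.** *Let $0<p_0<\pi$ and $V(p)=\min(p^2,p_0^2)/4$. There is $\beta>0$ such that, for all large $k$, some entire function $g$ of exponential type at most $k$ is real on the real axis and satisfies*

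$$|g(p)-\gamma(p)|\le\frac{e^{-\beta k}\,e^{-kV(p)}}{1+|p|}\qquad(p\in\mathbb R). \tag{8}$$

*Proof.* Let $U(x+iy)$ be the Poisson integral of $V$, extended evenly in $y$. For $y>0$,

$$U(iy)\le\frac y\pi\int_{-\infty}^{\infty}\frac{V(p)}{p^2}\,dp=\frac{p_0y}{\pi}.$$

Since $V(p)-p^2/4$ is concave, $U(x+iy)-x^2/4$ is concave in $x$. It is also even in $x$, so it is largest at $x=0$. Because $p_0<\pi$, there are $y_0>0$ and $\beta>0$ such that, for all real $x$,

$$\frac{y_0^2-x^2}{4}-y_0+U(x+iy_0)\le\frac{y_0^2}{4}-\left(1-\frac{p_0}{\pi}\right)y_0=-4\beta. \tag{9}$$

Let $\nu$ be the probability measure on $[0,p_0]$ with density $s/(\pi\sqrt{p_0^2-s^2})$ and an additional atom of mass $1-p_0/\pi$ at zero. Then

$$\int\left|\operatorname{Im}\sqrt{z^2-s^2}\right|d\nu(s)=\frac{p_0^2}{4}+|\operatorname{Im}z|-U(z). \tag{10}$$

Indeed, after $|\operatorname{Im}z|$ is subtracted, both sides are bounded and harmonic in each half-plane, and both have the boundary value $\max(p_0^2-p^2,0)/4$.

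Changing $s$ to $s'$ changes the integrand by at most $|s^2-s'^2|^{1/2}$. Thus $\nu$ can be replaced by finitely many atoms $\nu_l$ at points $s_l$, independent of $k$, with an error of at most $\beta$ in equation (10) for all $z$. Set

$$S(z)=\prod_l\cos\left(k\nu_l\sqrt{z^2-s_l^2}\right).$$

This function is entire, real on the real axis, of type $k$, and has only real zeros. Now $|\cos w|\le e^{|\operatorname{Im}w|}$ always, and $|\cos w|\ge e^{|\operatorname{Im}w|}/4$ when $|\operatorname{Im}w|\ge1$. Also $|\operatorname{Im}\sqrt{z^2-s^2}|\ge|\operatorname{Im}z|$. For large $k$, it follows that

$$|S(p)|\le e^{k[p_0^2/4-V(p)+\beta]},\qquad |S(x\pm iy_0)|\ge C^{-1}e^{k[p_0^2/4+y_0-U(x+iy_0)-\beta]}, \tag{11}$$

where $C$ denotes constants independent of $k$.

The function $g$ is the interpolant of $\gamma$ at the zeros of $S$, given by Hermite's formula:

$$g(z)=\gamma(z)-S(z)I(z),\qquad I(z)=\frac1{2\pi i}\oint\frac{\gamma(w)\,dw}{S(w)(w-z)}. \tag{12}$$

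Here $z$ lies in the strip $|\operatorname{Im}z|<y_0$, and the contour is the boundary of that strip. The integral jumps by $\gamma/S$ across the contour, so $g$ continues outside the strip as $-SI$ and is entire. For fixed $k$, $I$ is bounded, as is seen by moving the contour slightly when $z$ is near it. Hence $g$ has type at most $k$. It is real on the real axis by symmetry.

By equations (9) and (11), $|\gamma/S|\le Ce^{-k(p_0^2/4+3\beta)}$ on the contour. Since $U$ is bounded, the same estimate holds with an extra factor $e^{-x^2/4}$ after $C$ is enlarged. Therefore $|I(p)|\le Ce^{-k(p_0^2/4+3\beta)}/(1+|p|)$. Multiplication by the first bound in equation (11) gives equation (8) for large $k$. ∎

Define

$$m(p)=\frac{g(p)}{(1+e^{-\beta k})\,\gamma(p)}\quad\text{for }|p|\le p_0,\qquad m(p)=0\quad\text{otherwise}. \tag{13}$$

By equation (8), $1-2e^{-\beta k}\le m\le1$ on $[-p_0,p_0]$. The filter is the measurement with Kraus operators $m(P)$, called "pass", and $\sqrt{1-m(P)^2}$, called "reject". A pass is followed by homodyne detection of $X$.

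For real $\zeta$, the passed wave function is a multiple of $g(p)e^{-ikp\zeta}$ restricted to $|p|\le p_0$. By the Paley-Wiener theorem, the unrestricted function is supported in $|X-\zeta|\le1$. Only the omitted part can therefore cause an error, and equation (8) gives

$$\Pr(\text{pass},\,|X-\zeta|>1)\le\sqrt{\frac{k}{2\pi}}\int_{|p|>p_0}g^2\,dp\le C\sqrt k\,e^{-kp_0^2/2}. \tag{14}$$

The exponent $p_0^2/2$ can be taken arbitrarily close to $\pi^2/2$.

The amplitude in equation (7) is not exactly real, so stability must be checked. Let $\zeta=x_0+iy$ with $y=O(r^2)$, where $r\to0$ and $k\to\infty$. The observable $P$ has mean $2y$ and variance $1/k$, so the pass probability tends to one.

Let $f(\zeta')$ be the probability of the event $\{\text{pass},\,|X-x_0|>1+r\}$ in the state $|\sqrt k\,\zeta'\rangle$. The function $e^{k|\zeta'-x_0|^2}f(\zeta')$ is the squared norm of a holomorphic vector function, so its logarithm is subharmonic. On the disc $|\zeta'-x_0|\le r$, this logarithm is at most $kr^2$. On the real diameter, $f$ also obeys the bound in equation (14). In a half-disc, the harmonic measure of the diameter seen from $\zeta$ is $1-O(r)$. Consequently, uniformly in $x_0$,

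$$\Pr(\text{pass},\,|X-x_0|>1+r)\le e^{-k[p_0^2/2-o(1)]}. \tag{15}$$

(iii) The complete protocol

Fix $n$, $p_0<\pi$ and $\varepsilon>0$. Put $r=\Delta^{1/6}$, $\Delta'=\Delta/(1+2r)$ and $k=2(1+\varepsilon)L/p_0^2$. One trial has three steps.

1. Send a laser pulse of $E_0$ photons into each input port in turn and heterodyne the outputs. The data are $\sqrt{E_0}\,T(\varphi)$ plus standard complex Gaussian noise. Let $\varphi_0$ be the least-squares fit. The assumptions on $T$ give $\|T(\varphi)-T(\varphi')\|\ge C^{-1}|\varphi-\varphi'|$. Thus a suitable $E_0=O(L\Delta^{-4/3})$ ensures $|\varphi-\varphi_0|\le\Delta^{2/3}$, except with probability $\delta^2$.
2. Run the chain at $\varphi_0$ with $E=k/(\kappa_n\Delta')^2$. If step 1 succeeded, equation (7) gives $\zeta=\theta/\Delta'+O(r^2)$.
3. Apply the filter. On a pass, report $\hat\varphi=\varphi_0+\Delta'X$. On a rejection, begin a new trial.

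If step 1 succeeded and $\Delta$ is small, $|\hat\varphi-\varphi|>\Delta$ implies $|X-\operatorname{Re}\zeta|>1+r$. By equation (15), a trial reports a wrong value with probability at most $\delta^2+\delta^{1+\varepsilon/2}$. The trials are independent and each passes with probability $1-o(1)$, so the total failure probability is eventually below $\delta$.

The mean number of trials is $1+o(1)$, and step 1 absorbs $o(L/\Delta^2)$ photons. The function $\kappa$ is continuous and bounded away from zero. Wald's identity then gives, with all rejected trials included,

$$N(\varphi)\le[1+O(1/n)+o(1)]\,\frac{2(1+\varepsilon)}{p_0^2}\,\frac{L}{\kappa(\varphi)^2\Delta^2}.$$

Letting $n\to\infty$, $\varepsilon\to0$ and $p_0\to\pi$ slowly enough proves part (a). ∎

(iv) The bound for arbitrary quantum light

The bound compares the true phase with a whole interval of alternatives, by means of the following potential.

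**Lemma 2.** *Let $\Omega=\{x+iy:\ |y|<\pi/2,\ x>(2y/\pi)\operatorname{artanh}(2y/\pi)\}$. There is a bounded continuous function $W$ on $\overline\Omega$, harmonic in $\Omega\setminus[1,\infty)$, with $W=2y^2$ on $\partial\Omega$, $W=-\pi^2/2$ on $[1,\infty)$, and $W<0$ on $(0,1)$.*

*Proof.* For $\operatorname{Re}q>0$, put

$$\xi(q)=q\arctan\frac1q=\int_0^1\frac{q^2\,dt}{q^2+t^2},\qquad W=\pi\operatorname{Re}\left[q+(1-q^2)\arctan\frac1q\right]-\frac{\pi^2}{2}. \tag{16}$$

The integral shows that $\xi$ maps the first quadrant into the upper half-plane. The boundary of the quadrant has three parts.

- For $q>0$, $\xi$ increases from $0$ to $1$. Here $W$ starts at $0$ and decreases, because $dW/dq=-2\pi q\,\xi'(q)$.
- For $q=is$ with $s>1$, $\xi=s\operatorname{artanh}(1/s)$ traces $(1,\infty)$ once. The bracket is imaginary, so $W=-\pi^2/2$.
- For $q=is$ with $0<s<1$, $\arctan(1/q)=\pi/2-i\operatorname{artanh}s$. Then $\xi=s\operatorname{artanh}s+i\pi s/2$ traces the upper half of $\partial\Omega$, and $W=\pi^2s^2/2=2y^2$.

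By the argument principle and reflection, $\xi$ maps the right half-plane conformally onto $\Omega\setminus[1,\infty)$. Thus $W$ is a harmonic function of $\xi$. As $q\to\infty$, it tends to $-\pi^2/2$. Near $q=\pm i$ it is bounded, since only the imaginary part of $\arctan(1/q)$ diverges, logarithmically, and that part is multiplied by $\operatorname{Im}q^2=O(|q\mp i|)$. ∎

Now fix $\varphi$ and $c>\pi^2/2$, and set

$$k=L/c,\qquad K=k/(\kappa\Delta)^2,\qquad A=\{\varphi-\Delta\le\hat\varphi\le\varphi\}.$$

For complex $\xi$ in a fixed bounded set and small $\Delta$, the analytic continuation $T=T(\varphi+\Delta\xi)$ is still a strict contraction. It therefore describes a physical sample on which the protocol can be run. With $T_0=T(\varphi)$, the matrices $Y$ and $Z$ of equation (4) are holomorphic in $\xi$, and

$$\|Z\|=\kappa\Delta|\xi|\,[1+O(\Delta)]. \tag{17}$$

Purify the initial state and all operations of the protocol. One use of the sample is the second quantization of the isometry $a\mapsto Ta\oplus\Lambda a$, whose second component enters a fresh, inaccessible environment. Any $\Lambda$ with $\Lambda^\dagger\Lambda=1-T^\dagger T$ gives the same statistics. By equation (5), one may take $\Lambda=(1-Z^\dagger Z)^{1/2}Y$.

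A history $h$ lists the number of uses before stopping and the number of photons absorbed in each use. Let $j(h)$ be the total absorbed. Let $\Psi_h$ be the unnormalized final vector for history $h$, projected onto the event $A$. Then $\sum_h\|\Psi_h\|^2$ is the probability of $A$.

Let $\tilde\Psi_h$ be the vector obtained by replacing $\Lambda$ with $Y$ in every use. No later operation acts on the environment. Hence $\Psi_h$ arises from $\tilde\Psi_h$ by applying $(1-Z^\dagger Z)^{1/2}$ to each of the $j(h)$ absorbed photons, and

$$\|\tilde\Psi_h\|^2\le(1-\|Z\|^2)^{-j(h)}\|\Psi_h\|^2, \tag{18}$$

with equality at $\xi=0$, where $Z=0$.

The operator describing one use with a given number of absorptions is now polynomial in the entries of $T$ and $Y$ on each photon-number sector. The reasoning behind equation (18) also shows that its norm is locally bounded in $\xi$. Thus each $\tilde\Psi_h$ is holomorphic in $\xi$. The function

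$$G(\xi)=\sum_{j(h)\le K}\|\tilde\Psi_h(\xi)\|^2$$

is locally bounded by equation (18), so it is the squared norm of a holomorphic vector function. In particular, $G$ is continuous and $\ln G$ is subharmonic. Moreover,

$$G(0)=\Pr\nolimits_\varphi(A,\ \text{at most }K\text{ absorbed}).$$

Equations (17) and (18) give $G(\xi)\le e^{k[|\xi|^2+o(1)]}\Pr(A)$, uniformly on bounded sets. The last probability never exceeds one. For real $\xi>1$ it is at most $\delta=e^{-ck}$, because $A$ is then an error larger than $\Delta$. With $\xi=x+iy$, the subharmonic function $w=k^{-1}\ln G-\operatorname{Re}\xi^2$ therefore satisfies, on bounded sets,

$$w\le2y^2+o(1)\ \text{ everywhere},\qquad w\le-c+o(1)\ \text{ on }[1,\infty). \tag{19}$$

Write $c=\lambda^2\pi^2/2$, so that $\lambda>1$. Define

$$W_\lambda(\xi)=\lambda^2\,W\!\left(1+\frac{\xi-1}{\lambda}\right)$$

on the correspondingly dilated domain $\Omega_\lambda$. This function equals $2y^2$ on $\partial\Omega_\lambda$ and $-c$ on $[1,\infty)$. Because $\lambda>1$, the origin lies inside $\Omega_\lambda$, and Lemma 2 gives $W_\lambda(0)=-\mu$ for some $\mu>0$.

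Apply the maximum principle to $w-W_\lambda$ on the part of $\Omega_\lambda\setminus[1,\infty)$ with $x<R$. By equation (19), the boundary values are at most $o(1)$, except on the end $x=R$. There they are at most $C+o(1)$, with $C$ independent of $R$. The domain lies in a horizontal strip, so the harmonic measure of that end, seen from the origin, tends to zero as $R\to\infty$. Fixing $R$ large enough gives $w(0)\le-\mu/2+o(1)$.

The same argument with $\xi\to-\xi$ applies to the event $\{\varphi\le\hat\varphi\le\varphi+\Delta\}$. All remaining outcomes have total probability at most $\delta$. Thus

$$\Pr\nolimits_\varphi(\text{at most }K\text{ absorbed})\le\delta+2e^{-k[\mu/2-o(1)]}\longrightarrow0. \tag{20}$$

It follows that $N(\varphi)\ge[1-o(1)]K$ for every $c>\pi^2/2$, which proves part (b). ∎

(v) Comparison with earlier schemes

The schemes can be compared through the constant $c$ in $N\simeq L/(c\kappa^2\Delta^2)$. With loss, the CBW chain of ref. [1] acts as one MZI with amplitude $(\sqrt\eta\,e^{i\varphi})^n$ in its phase arm. Homodyne readout then gives $c=2n^2\eta^{n-1}(1-\eta)^2/(1-\eta^n)$, whose maximum over $n$ is about $1.30$ for $\eta\to1$ (see also refs. [5,17]).

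| Scheme | $c$ |
|---|---|
| CBW chain [1], best $n$, homodyne readout, $\eta\to1$ | $1.30$ |
| Matched chain, resonator or squeezed light at the Fisher limit, homodyne readout [5-7] | $2$ |
| Matched chain with the filter of equation (13) | $\pi^2/2\approx4.93$ |
| Upper bound for all quantum protocols | $\pi^2/2$ |

The option to repeat a trial is essential for this readout. The states $|\sqrt k\,\zeta\rangle$ and $|\sqrt k\,(\zeta+2)\rangle$ have squared overlap $e^{-4k}$, so a measurement on the pulse that must always answer cannot exceed $c=4$ [8].

There is no conflict with the Fisher bound or with the limits on postselected metrology [18]. The filter leaves the bulk of the homodyne distribution asymptotically unchanged and acts on its far tails. It also depends on $\Delta$ and $\delta$, which an expansion of the likelihood of a fixed measurement does not cover.

The theorem is asymptotic, and the rate of convergence has not been optimized. Optics outside the sample is assumed lossless. The filter is a non-Gaussian single-mode measurement, specified here by its Kraus operators rather than by an optical circuit.

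In conclusion, the minimum mean absorption for a phase error bar $\Delta$ with failure probability $\delta$ was shown to be asymptotically

$$N=\frac{2}{\pi^2}\,\frac{(1-\eta)^2}{\eta}\,\frac{\ln(1/\delta)}{\Delta^2},$$

with equation (2) giving the form for general multiports. The comparison in ref. [1] between a coupled laser interferometer and a N00N state is thereby strengthened to optimality among all quantum protocols in the presence of loss. The only nonclassical resource required is in the receiver, after the light has left the sample.
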